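# Revenue without Forecasts: Collective Participation Constraints in Dynamic Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a seller who auctions one item per period to long-lived buyers, none of whom may end up with negative total utility. The seller gains by letting early surplus finance later fees, but doing so optimally requires forecasts of future demand. Mechanisms that use no forecasts are called non-clairvoyant. Mirrokni, Paes Leme, Tang and Zuo (2020) showed that they can guarantee 1/5 of the optimal revenue with several buyers and 1/3 with one buyer. They also showed that no guarantee exceeds 1/2, a value that is attained over two periods.

We prove that none of these three bounds is tight for general horizons. We construct a non-clairvoyant mechanism that earns at least 3/8 of the optimal revenue for any number of buyers, any horizon and any independent value distributions with finite means. The mechanism treats the possible histories of a buyer as a population. It plans fees subject to a collective participation constraint on that population and then converts them into individually affordable fees. We also show that the best guarantee is strictly below 1/2, even with one buyer. Its exact value remains open.

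## 1. Introduction

A seller who meets the same buyers repeatedly can earn far more than by repeating an optimal static auction. She can leave surplus to a buyer today and recover it through an entry fee tomorrow. What limits this strategy is participation: the fees must never exceed the surplus that the buyer has actually obtained.

The best way to move surplus across time depends on demand in every future period. The seller must forecast that demand, and the buyers must trust the forecast for truthful bidding to be in their interest. Mirrokni et al. (2020) therefore introduced *non-clairvoyant* mechanisms, which use only past and current distributions and remain truthful whatever follows. Their results place the best revenue guarantee between 1/5 and 1/2. They leave open whether the two-period value 1/2 can be achieved over all horizons.

Our approach has a parallel in a different setting. Ekbatani and Caldentey (2026) study a growing platform that compensates early service providers out of later revenue. They replace the providers' individual participation constraints by collective ones, solve the aggregated problem, and recover individual payments afterwards by a leximin rule. We borrow their aggregate view of participation. In our problem, the population subject to participation constraints is the set of possible *histories* of a single buyer. Some histories have accumulated a large surplus and others none.

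### 1.1 Results and Contributions

1. **A guarantee of 3/8 for any number of buyers.** Theorem 1 improves the previous guarantees of 1/5 for several buyers and 1/3 for one buyer. It requires no regularity of the distributions.

2. **The two-period value cannot be sustained.** Theorem 2 shows that the best guarantee is at most $1/2-\delta_0$ for an absolute constant $\delta_0>0$. The constant we obtain is minuscule, so the content of this result is qualitative.

3. **Collective affordability is enough.** Proposition 2 shows that the seller may plan fees as a function of a history's *rank*. She need only check that every group of poorest histories can pay its planned fees in total. This lets one half of the item generate immediate revenue and collect fees at the same time, whereas the earlier mechanism reserves a separate share for each task.

### 1.2 Roadmap of Analysis and Results

Section 2 reviews related work and Section 3 presents the model. Section 4 aggregates the participation constraints to bound the optimal revenue. Section 5 constructs the mechanism, and Section 6 gives the impossibility result. All proofs are in the Appendix.

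## 2. Literature Review

**Dynamic Auctions with Ex-Post Participation.** Papadimitriou et al. (2016) and Ashlagi et al. (2016) study revenue maximization over several periods under ex-post individual rationality. They show that the gain over static auctions can be unbounded. Balseiro et al. (2018) study a related model with martingale constraints on utilities. These works assume that future distributions are known.

**Non-Clairvoyant Mechanisms.** The closest work is Mirrokni et al. (2020). Their mechanism keeps a bank account for each buyer and divides the item among three auctions. A second-price auction fills the accounts, a second auction spends them, and the third is the optimal static auction. We keep their accounts and their second-price share, but replace the other two shares by a single rank-based one. Our impossibility proof starts from the conflict between immediate revenue and deposits that drives their bound of 1/2.

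Later papers extend the model to contextual auctions (Deng et al. 2019) and budgets (Deng et al. 2021). We know of no earlier improvement of the bounds 1/5, 1/3 or 1/2.

**Aggregation and Duality.** The passage from individual to collective constraints and back resembles that of Ekbatani and Caldentey (2026). Their theorem concerns a different model, and we prove the result we need. We also use the ironing technique of Myerson (1981), the lookahead auctions of Ronen (2001), and the standard dynamic envelope argument (see Pavan et al. 2014). Our revenue bound is a Lagrangian bound in the spirit of Cai et al. (2016) and Liu and Psomas (2018).

## 3. Model Description

There are $n\ge1$ buyers and periods $t=1,\dots,T$, with one item for sale in each period. At the start of period $t$, buyer $i$ learns her value $\theta^i_t\ge0$, drawn from a distribution $F^i_t$ with finite mean. Values are independent across buyers and periods.

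A mechanism maps the reports received through period $t$ to allocation probabilities $X^i_t$, with $\sum_iX^i_t\le1$, and to integrable payments $p^i_t\in\mathbb R$. It is *admissible* if it meets two conditions.

- **Dynamic incentive compatibility (DIC).** Fix any history of reports and any current value in $[0,\infty)$. Reporting that value maximizes the buyer's expected utility from the current period onward, when the other buyers report truthfully now and everyone does so later.
- **Ex-post individual rationality (IR).** Under truthful reporting, $\sum_t(\theta^i_tX^i_t-p^i_t)\ge0$ for every buyer and every profile of values.

We write $\mathrm{Rev}$ for expected total payments. We write $\mathrm{OPT}$ for the supremum of $\mathrm{Rev}$ over admissible mechanisms that know $T$ and all the distributions.

**Definition 1.** A mechanism is *non-clairvoyant* if its rules in period $t$ depend only on the distributions of periods $1,\dots,t$, and it is admissible for every finite sequence of distributions. It *guarantees* $\rho$ if $\mathrm{Rev}\ge\rho\,\mathrm{OPT}$ for every such sequence.

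**Model Discussion:** Incentives are Bayesian within a period, both for our mechanism and for the benchmark. Payments may have either sign. We use this freedom to make a buyer's realized utility depend only on her own values. Our subject is what can be guaranteed without forecasts, and we do not address computational complexity.

## 4. An Aggregated Revenue Bound

Condition IR imposes one constraint for each history. We first average these constraints into a single one per buyer.

Fix an admissible mechanism. Let $x^i_t(h,\theta)$ be the probability that buyer $i$ receives item $t$, given her own past values $h$ and her current value $\theta$. Define

$$z^i_t(h,\theta)=\int_0^\theta x^i_t(h,u)\,du,\qquad U^i_t(h)=\mathbb E\,z^i_t(h,\theta^i_t).$$

**Lemma 1.** *The function $x^i_t(h,\cdot)$ is nondecreasing. For each $i$, let $Q^i$ be any law for $(\theta^i_1,\dots,\theta^i_{T-1})$ with bounded density relative to the true law. Then*

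$$\mathrm{Rev}\le\sum_{t,i}\mathbb E[\theta^i_tX^i_t]+\sum_i\mathbb E_{Q^i}\Big[\sum_{t<T}z^i_t-\sum_{t\le T}U^i_t\Big].\tag{1}$$

Next we separate the buyers. Fix a buyer and a period, and drop the indices. Let $m$ be the highest competing value, with $m=0$ if $n=1$. Break ties by index, and let $G(\theta)$ be the probability that the buyer ranks first with value $\theta$. Her expected second-price utility is

$$y(\theta)=\mathbb E(\theta-m)^+=\int_0^\theta G(u)\,du,\qquad\text{with mean }\mu=\mathbb E\,y(\theta).$$

For $x\in[0,1]$, let $w(\theta,x)$ be the maximum of $\mathbb E[\xi\,(\theta-m)^+]$ over random variables $\xi\in[0,1]$ with $\mathbb E\xi\le x$. The maximum is obtained by serving the buyer when $m$ is lowest. Hence $w$ is concave in $x$, and $w(\theta,x)=y(\theta)$ for $x\ge G(\theta)$. For $x\le G(\theta)$, there is an optimal $\xi$ that has mean exactly $x$ and vanishes unless the buyer ranks first.

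A *lookahead rule* is a nondecreasing function $x(\cdot)$ with $0\le x\le G$, implemented through these optimal $\xi$. For $u\in[0,\mu]$, define

$$W(u)=\max\Big\{\mathbb E\,w(\theta,x(\theta)):\ x\text{ is a lookahead rule},\ \ \mathbb E\int_0^\theta x=u\Big\}.$$

By Helly's selection theorem and dominated convergence, the maximum is attained and $W$ is upper semicontinuous. We fix a measurable choice of maximizers $x_u$.

The function $W$ is concave and satisfies $0\le W\le W(\mu)=\mu$. It is therefore continuous, with a nonincreasing slope $\sigma(u)\ge0$, and

$$W(0)+\int_0^\mu(\sigma(u)-1)\,du=0.\tag{2}$$

For $\Lambda\ge0$, define

$$H(\Lambda)=\max_u\{W(u)-\Lambda u\}=W(0)+\int_0^\mu(\sigma(u)-\Lambda)^+du.$$

Finally, let $R_t$ be the expected second-highest value in period $t$, with $R_t=0$ if $n=1$.

**Proposition 1.** *For each buyer $i$, let $\Lambda^i_1=1,\Lambda^i_2,\dots,\Lambda^i_T$ be a bounded nonnegative martingale. Suppose that $\Lambda^i_{t+1}$ is a function of $(\theta^i_1,\dots,\theta^i_t)$ and is nonincreasing in $\theta^i_t$. Then*

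$$\mathrm{OPT}\le\sum_tR_t+\sum_i\Big(\sum_{t\le T}\mathbb E\,H^i_t(\Lambda^i_t)+\sum_{t<T}\mathbb E\big[\Lambda^i_{t+1}\,y^i_t(\theta^i_t)\big]\Big).\tag{3}$$

One can read $\Lambda^i_t$ as the shadow price of utility at a given history. The last sum in (3) is the value of surplus carried forward, which a second-price auction supplies. The difficulty lies in matching the middle sum, because shadow prices depend on the future.

## 5. The Collective-Fee Mechanism

### 5.1 Collective Fee Plans

Each buyer will have a balance $b\ge0$, determined by her past reports. The seller knows its law, since that law depends only on past distributions. Order the histories by balance, and index them by a rank $v\in[0,1]$, poorest first.

A plan specifies the expected utility offered at each rank. It has a parameter $\pi\in[0,1]$, the size of a bottom group whose members are all treated alike. Define

$$A(\sigma,\pi)=\begin{cases}1,&\sigma\le\frac14,\\[2pt] \pi+\dfrac{1-\pi}{4\sigma},&\frac14<\sigma\le1,\\[8pt] \min\Big\{\dfrac{1+3\pi}{4\sigma},\ \dfrac{1-\pi}{4(\sigma-1)}\Big\},&\sigma>1.\end{cases}$$

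Let $a(\sigma,\pi)=\min\{1,A(\sigma,\pi)/\pi\}$, with $a=1$ when $\pi=0$.

A unit of utility with slope $\sigma$ is withheld from the poorest fraction $A$ of histories. If $A<\pi$, the withholding is spread evenly over the bottom group. The planned utility at rank $v$ is thus

$$\hat u_\pi(v)=\int_0^\mu\Big[1-a(\sigma(u),\pi)\,\mathbf 1\big\{v\le\max(A(\sigma(u),\pi),\pi)\big\}\Big]du.$$

Set $c=\hat u_\pi(0)$ and define the *planned fee* $f_\pi=\hat u_\pi-c$. It is nondecreasing and vanishes on $[0,\pi]$. Net of this fee, every rank receives the same expected utility $c$.

**Lemma 2.** *Let $\Lambda:[0,1]\to[0,\infty)$ be bounded, nonincreasing and constant on $[0,\pi]$, with $\int_0^1\Lambda=1$. Then*

$$\int_0^1W(\hat u_\pi)\,dv-c-\frac34\int_0^1\Lambda f_\pi\,dv\ \ge\ \frac34\int_0^1H(\Lambda)\,dv.$$

A single plan therefore performs well against all monotone shadow prices. However, a given history may be unable to afford its planned fee. The next result shows that affordability in the aggregate suffices.

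**Proposition 2.** *Let $b\ge0$ be an integrable random variable with essential infimum $0$ and quantile function $q$.*

*(i) There is a $\pi\in[0,1]$ for which the collective participation constraint*

$$\int_0^\beta f_\pi(v)\,dv\le\int_0^\beta q(v)\,dv\qquad\text{for all }\beta\in[0,1]\tag{CP}$$

*holds, with equality at some $\beta\ge\pi$.*

*(ii) For such a $\pi$, there is a nondecreasing, 1-Lipschitz function $s:[0,\infty)\to[0,\mu-c]$ with $s(0)=0$ and the following property. Put $r=b-s(b)$. For every bounded nonincreasing $\psi\ge0$ with $\mathbb E\,\psi(r)=1$,*

$$\mathbb E\,W(c+s(b))-c-\frac34\,\mathbb E[\psi(r)s(b)]\ \ge\ \frac34\,\mathbb E\,H(\psi(r)).\tag{4}$$

In particular $s(b)\le b$, so every history can pay its fee. The function $s$ is obtained by pooling adjacent ranks and equalizing their remaining balances.

**Example 1.** Suppose $W(u)=u$, the limiting case in which static pricing earns nothing above the second price. Suppose also that the richest three quarters of histories have balances of at least $\mu$. Then $\pi=0$ satisfies part (i). The plan offers nothing to the poorest quarter and offers everyone else utility $\mu$ for a fee of $\mu$. Applied to half of the item, it collects $3\mu/8$.

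### 5.2 Revenue Guarantee

Let $\underline\theta$ be the bottom of the support of the buyer's current distribution, and put $\zeta(\theta)=y(\max\{\theta,\underline\theta\})-y(\underline\theta)$. All balances start at $0$. In each period, the mechanism does the following for each buyer.

1. Compute $c$ and $s$ from Proposition 2, using the current curve $W$ and the law of the buyer's balance under truthful reporting. Given her actual balance $b$, set $u=c+s(b)$.
2. Give her the first half of the item if her report $\theta$ ranks first and $\theta\ge\underline\theta$. Allocate the second half according to the lookahead rule $x_u$. Let $X$ be her total allocation.
3. Charge her $\ \theta X-\frac12\big[\zeta(\theta)+\int_0^\theta x_u-s(b)\big]$.
4. Update her balance to $b-s(b)+\zeta(\theta)$.

Only the top bidder is ever served, so the allocation is feasible. Since $\zeta(\theta)$ has essential infimum $0$ and is independent of $b$, every balance has essential infimum $0$. Step 1 is therefore well defined.

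**Theorem 1.** *The collective-fee mechanism is non-clairvoyant and guarantees $3/8$ for every number of buyers.*

The proof chooses the shadow prices in (3) after the fact, by conditioning on the event that the buyer's account ends almost empty. Under this conditioning, fees paid and surplus deposited balance out. Poorer histories also receive larger weight, so (4) applies in every period.

## 6. Limits of Non-Clairvoyance

**Theorem 2.** *There is an absolute constant $\delta_0>0$ such that no non-clairvoyant mechanism guarantees $1/2-\delta_0$, for any number of buyers.*

To build some intuition, consider a mechanism that guarantees exactly $1/2$. A suitable first period creates rare but large balances, spread over many orders of magnitude. In each later period, the threat of a valuable future forces the mechanism to give away half of the item. The other half then has two competing uses. It can earn one unit of static revenue, or it can remain available for collecting fees from the rare rich histories.

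If a later period will collect those balances anyway, any static revenue that was passed up is lost. The mechanism can afford to pass it up only a bounded number of times. In a long sequence, there is therefore a period in which it keeps almost no capacity for fees. If the sequence stops there, the shortfall exceeds the mechanism's entire initial slack.

Our construction uses about $10^{10}$ periods and gives $\delta_0=10^{-36}$. We have not tried to optimize these numbers.

## 7. Conclusion

In this paper, we showed that the best non-clairvoyant guarantee is at least $3/8$ and strictly below $1/2$, for every number of buyers. The lower bound comes from imposing participation on groups of histories and disaggregating afterwards. The upper bound identifies a conflict between static revenue and the capacity to collect fees, which becomes binding over long horizons.

We have not determined the exact guarantee. Our mechanism discards the surplus generated by its second half, and our analysis bounds the benchmark's immediate revenue and its deposits separately. Both are natural places to look for improvements. It is also open whether the exact guarantee depends on the number of buyers.

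## Appendix A. Proofs

### A.1 Proof of Lemma 1

Fix a buyer. Let $V_t$ be her expected total utility under truthful play, conditional on her own first $t$ values. Averaging DIC over the other buyers' past values, and using independence, gives

$$V_t(h,\theta)\ge V_t(h,\theta')+(\theta-\theta')\,x_t(h,\theta')\qquad\text{for all }\theta,\theta'\ge0.$$

Thus $V_t(h,\cdot)$ is convex with subgradient $x_t(h,\cdot)$. It follows that $x_t(h,\cdot)$ is nondecreasing and that $V_t(h,\theta)=V_t(h,0)+z_t(h,\theta)$.

Since $V_{t-1}(h)=\mathbb E\,V_t(h,\theta_t)$, we obtain $V_t-V_{t-1}=z_t-U_t$. Applying IR with $\theta_T=0$ gives

$$V_0+\sum_{t<T}z_t-\sum_{t\le T}U_t\ge0$$

for every $(\theta_1,\dots,\theta_{T-1})$. Take the expectation under $Q^i$, and use $\mathrm{Rev}=\sum_{t,i}\mathbb E[\theta^i_tX^i_t]-\sum_iV^i_0$. ∎

### A.2 Proof of Proposition 1

Apply Lemma 1, giving $Q^i$ the density $\Lambda^i_T$. We have $\theta^i=(\theta^i-m^i)^++\min\{\theta^i,m^i\}$, and the last term is at most the second-highest value. Hence

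$$\sum_i\mathbb E[\theta^i_tX^i_t]\le R_t+\sum_i\mathbb E\,w^i_t(\theta^i_t,x^i_t).$$

Fix a buyer, a period $t<T$ and an own history $h$, and write $x=x_t(h,\cdot)$. Conditional on $h$, the remaining contribution to (1) is at most

$$\mathbb E\,w(\theta,x(\theta))+\mathbb E[(\Lambda_{t+1}-\Lambda_t)z(\theta)].$$

Let $\tilde x=\min\{x,G\}$, which is a lookahead rule, and let $\tilde z(\theta)=\int_0^\theta\tilde x$. Replacing $x$ by $\tilde x$ leaves $w$ unchanged. The function $z-\tilde z$ is nondecreasing, while $\Lambda_{t+1}$ is nonincreasing in $\theta$ with conditional mean $\Lambda_t$. Chebyshev's association inequality therefore gives $\mathbb E[(\Lambda_{t+1}-\Lambda_t)(z-\tilde z)]\le0$.

Since $\tilde z\le y$, the contribution is at most

$$W(\mathbb E\tilde z)-\Lambda_t\,\mathbb E\tilde z+\mathbb E[\Lambda_{t+1}\tilde z]\le H(\Lambda_t)+\mathbb E[\Lambda_{t+1}\,y(\theta)].$$

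For $t=T$, the contribution is at most $\mathbb E\,w(\theta,x(\theta))-\Lambda_T\,\mathbb Ez\le W(\mathbb E\tilde z)-\Lambda_T\,\mathbb E\tilde z\le H(\Lambda_T)$. Summing over periods and buyers proves (3). ∎

### A.3 Proof of Lemma 2

We first prove a scalar inequality.

**Claim.** *For all $\sigma\ge0$, $\pi\in[0,1]$ and $\beta\in[\pi,1]$ with $\beta>0$,*

$$L:=a+3\min\{1,A/\beta\}-4\sigma A+\pi(\sigma-1)\ \ge\ 3(1-\sigma\beta)^+.\tag{5}$$

*Case 1: $\sigma\le1/4$.* Here $A=a=1$. Since $\beta\ge\pi$, we have $L-3(1-\sigma\beta)\ge(1-4\sigma)(1-\pi)\ge0$.

*Case 2: $1/4<\sigma\le1$.* Here $A\ge\pi$ and $a=1$, so $L=3\min\{1,A/\beta\}-3\sigma\pi$. If $\beta\le A$, then (5) follows from $\beta\ge\pi$. Otherwise,

$$\frac L3-(1-\sigma\beta)=\pi(1-\beta)\Big(\frac1\beta-\sigma\Big)+(1-\pi)\Big(\frac1{4\sigma\beta}+\sigma\beta-1\Big)\ge0.$$

*Case 3: $\sigma>1$ and $4\pi\sigma\le1+3\pi$.* Here $A=(1+3\pi)/(4\sigma)\in[\pi,1]$ and $a=1$. Thus

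$$L=3\min\{1,A/\beta\}+\pi\sigma-4\pi\ge3\big(\min\{1,A/\beta\}-\pi\big)\ge0.$$

If $\beta\le A$, then (5) follows from $\sigma\beta\ge\pi$. Otherwise, it follows from

$$A/\beta+\sigma\beta\ge2\sqrt{\sigma A}=\sqrt{1+3\pi}\ge1+\pi.$$

*Case 4: $\sigma>1$ and $4\pi\sigma>1+3\pi$.* Here $A=(1-\pi)/(4(\sigma-1))<\pi$ and $a=A/\pi$. If $\pi=1$, then $L=\sigma-1$ and the right side of (5) is zero. Otherwise, put

$$\tau=\frac{\pi(\sigma-1)}{1-\pi},\qquad\chi=\frac{\pi(1-\beta)}{(1-\pi)\beta}\in[0,1].$$

Then $a=1/(4\tau)$, and substitution gives

$$L=(1-\pi)\Big[\frac1{4\tau}+\tau-1+\frac{3\chi}{4\tau}\Big]\ge3(1-\pi)\frac{\chi}{4\tau},\qquad 1-\sigma\beta=\frac{(1-\pi)(\chi-\tau)}{\pi+\chi(1-\pi)}.$$

If $\chi\le\tau$, the right side of (5) is zero. If $\chi>\tau$, we use $\pi+\chi(1-\pi)\ge\chi$ to obtain

$$1-\sigma\beta\le(1-\pi)\Big(1-\frac\tau\chi\Big)\le(1-\pi)\frac{\chi}{4\tau}.$$

This proves the claim.

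We return to the lemma. Almost everywhere, $\Lambda$ is a probability mixture of the functions $\Lambda_\beta=\mathbf 1\{v\le\beta\}/\beta$, with $\beta\in[\pi,1]$ and $\beta>0$. The left side of the desired inequality is affine in $\Lambda$ and the right side is convex. It therefore suffices to treat $\Lambda=\Lambda_\beta$.

In what follows, integrals in $u$ run over $[0,\mu]$, and $A$ and $a$ are evaluated at $(\sigma(u),\pi)$. By (2),

$$\int_0^1H(\Lambda_\beta)\,dv=(1-\beta)H(0)+\beta H(1/\beta)=\int(1-\sigma\beta)^+du.$$

Because $\sigma$ is nonincreasing, every $\varphi:[0,\mu]\to[0,1]$ satisfies $W(\int\varphi\,du)\ge W(0)+\int\sigma\varphi\,du$. The definition of the plan then gives

$$\int_0^1W(\hat u_\pi)\,dv\ge W(0)+\int\sigma(1-A)\,du,\qquad c=\int(1-a)\,du,$$

$$\int_0^1\Lambda_\beta\,\hat u_\pi\,dv=\int\big(1-\min\{1,A/\beta\}\big)\,du.$$

Note that $c+\frac34\int\Lambda_\beta f_\pi=\frac14c+\frac34\int\Lambda_\beta\hat u_\pi$. Using (2) and then (5), the left side in the lemma is at least

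$$\frac14\int\big[a+3\min\{1,A/\beta\}-4\sigma A\big]du\ \ge\ \frac34\int(1-\sigma\beta)^+du-\frac\pi4\int(\sigma-1)\,du.$$

By (2), the last term $-\frac\pi4\int(\sigma-1)\,du$ equals $\pi W(0)/4\ge0$. ∎

### A.4 Proof of Proposition 2

**(i)** Let $\Delta_\pi(\beta)=\int_0^\beta(q-f_\pi)\,dv$. For $\beta\ge\pi$,

$$\Delta_\pi(\beta)=\int_0^\beta q\,dv-\int_0^\mu\big[\beta a-\min\{\beta,A\}\big]du.$$

For each $\sigma$, both $A$ and $a$ are bounded and continuous in $\pi$. This includes $\pi=0$, because $A(\sigma,0)>0$. Hence $g(\pi)=\min_{\beta\in[\pi,1]}\Delta_\pi(\beta)$ is continuous.

We have $g(0)\le\Delta_0(0)=0$ and $g(1)=\mathbb Eb\ge0$, so $g(\pi)=0$ for some $\pi$. On $[0,\pi]$ the planned fee vanishes, so $\Delta_\pi\ge0$ there as well.

**(ii)** Fix this $\pi$ and drop the subscript. Let $\breve\Delta$ be the greatest convex minorant of $\Delta$ on $[0,1]$. Let $\hat r$ be its derivative, and put $\hat s=q-\hat r$.

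The function $\Delta$ is nonnegative, and it vanishes at $0$ and at some point of $[\pi,1]$. Therefore $\hat r$ is nonnegative and nondecreasing, and it vanishes on $(0,\pi)$.

The set $\{\breve\Delta<\Delta\}$ is a union of disjoint open intervals. Outside it, $\hat s=f$ almost everywhere. On each such interval $(v_1,v_2)$, the function $\hat r$ is constant, so $\hat s$ is nondecreasing. Moreover,

$$\int_{v_1}^v(\hat s-f)=\Delta(v)-\breve\Delta(v)\ge0,\qquad\text{with equality at }v=v_2.$$

Thus $f$ majorizes $\hat s$ on each interval. This has three consequences.

- **(a)** On each interval, $\hat s$ lies between the infimum and the supremum of $f$ there. Up to a null set, $\hat s$ is therefore nondecreasing on $[0,1]$, with values in $[0,\mu-c]$.
- **(b)** By the Hardy–Littlewood–Pólya inequality for the concave function $W$, we have $\int_0^1W(c+\hat s)\ge\int_0^1W(c+f)$.
- **(c)** For every bounded measurable $\psi$, we have $\int_0^1\psi(\hat r)\,\hat s=\int_0^1\psi(\hat r)\,f$.

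The functions $\hat s$ and $\hat r$ are nonnegative and nondecreasing, and they sum to $q$. Hence $\hat s=s(q)$ for a nondecreasing 1-Lipschitz function $s$ with $s(0)=0$. Extend $s$ to $[0,\infty)$ linearly across gaps in the range of $q$, and as a constant beyond that range.

The pair $(s(b),r)$ has the same law as $(\hat s(v),\hat r(v))$ for uniform $v$. Apply Lemma 2 with $\Lambda=\psi(\hat r)$, and use (b) and (c), to obtain (4). ∎

### A.5 Proof of Theorem 1

**Admissibility.** The rules in period $t$ use only distributions through period $t$. Fix a buyer with balance $b$. Her interim allocation is

$$\bar x(\theta)=\tfrac12\big[G(\theta)\mathbf 1\{\theta\ge\underline\theta\}+x_u(\theta)\big],$$

whatever the other buyers' balances are. Her utility from a truthful report is

$$\mathcal U(\theta)=\tfrac12\Big[\zeta(\theta)+\int_0^\theta x_u-s(b)\Big].$$

This is a convex function with subgradient $\bar x$. Reporting $\theta'$ instead yields $\mathcal U(\theta')+(\theta-\theta')\bar x(\theta')\le\mathcal U(\theta)$ in expectation.

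Moreover, $\mathbb E\,\mathcal U(\theta)=\frac12[\mathbb E\zeta+c]$ does not depend on the history. Current reports thus have no effect on expected future utility, which proves DIC for every continuation. Finally, her cumulative utility is always at least half of her current balance, which is nonnegative. This proves IR.

**Revenue.** The expected value that the buyer receives in a period is at least

$$\tfrac12\big[\mu+\mathbb E[m;\ \text{she ranks first}]+\mathbb E\,W(c+s(b))\big].$$

Her expected utility is $\frac12[\mu-y(\underline\theta)+c]$. The terms $\mathbb E[m;\ \text{she ranks first}]$ sum over buyers to $R_t$. Therefore

$$2\,\mathrm{Rev}\ge\sum_tR_t+\sum_i\sum_t\Big[y^i_t(\underline\theta^i_t)+\mathbb E\,W^i_t(c^i_t+s^i_t)-c^i_t\Big],\tag{6}$$

where $s^i_t$ denotes the realized fee.

**Shadow prices.** Fix a buyer and $\delta>0$. Let $r_t=b_t-s_t$ be her balance after the fee in period $t$. It is a function of $\theta_1,\dots,\theta_{t-1}$. Since $r_T\le b_T$ and $b_T$ has essential infimum $0$, we have $\Pr(r_T\le\delta)>0$. Define

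$$\Lambda_t=\frac{\Pr(r_T\le\delta\mid\theta_1,\dots,\theta_{t-1})}{\Pr(r_T\le\delta)}.$$

The fee functions are 1-Lipschitz, so $r_{t+1}$ is a nondecreasing function of $r_t+\zeta_t(\theta_t)$. By backward induction, $\Lambda_t=\psi_t(r_t)$ for a bounded nonincreasing function $\psi_t$, and $\Lambda_{t+1}$ is nonincreasing in $\theta_t$. Both Proposition 1 and inequality (4) therefore apply.

We have $r_T=\sum_{t<T}\zeta_t-\sum_{t\le T}s_t$ and $\mathbb E[\Lambda_Tr_T]\le\delta$. The martingale property gives

$$\sum_{t\le T}\mathbb E[\Lambda_ts_t]\ge\sum_{t<T}\mathbb E[\Lambda_{t+1}\zeta_t]-\delta.$$

Sum (4) over $t$, and use $y_t(\theta_t)=\zeta_t+y_t(\underline\theta_t)$ almost surely. This buyer's contribution to the double sum in (6) is then at least

$$\frac34\Big(\sum_{t\le T}\mathbb E\,H_t(\Lambda_t)+\sum_{t<T}\mathbb E[\Lambda_{t+1}\,y_t(\theta_t)]-\delta\Big).$$

Proposition 1 now gives $2\,\mathrm{Rev}\ge\frac34(\mathrm{OPT}-n\delta)$. Letting $\delta\to0$ completes the proof. ∎

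### A.6 Proof of Theorem 2

It suffices to consider one buyer. Any further buyers can be given value zero, and by IR they then contribute no positive revenue. We number the periods from $0$ and fix the constants

$$k=10^{10},\qquad N=k\ln k,\qquad D=12N,\qquad D'=k(D+N+2k+6).$$

Let $\varepsilon>0$ be small. The notation $o(1)$ and $O(\cdot)$ refers to $\varepsilon\to0$ with these constants fixed.

**Step 1: The distributions.** We use two kinds of blocks, each of which contributes its *welfare* $V$ to the mean.

- A *band* of height $\eta$ and welfare $V$ starting at $\ell$ has density $\eta/u^2$ on $[\ell,\ell e^{V/\eta}]$. Its mass above any $p$ is at most $\eta/\max\{p,\ell\}$. A band is *thin* if $\eta=\varepsilon$.
- An *atom* of welfare $V$ at $\ell$ has mass $V/\ell$.

Place the following blocks from left to right. The first starts at $1$, and each later block starts at $1/\varepsilon$ times the right endpoint of the previous one.

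1. A thin band $\mathrm{Low}_0$ of welfare $D$.
2. A band $\mathrm{Mid}$ of height $1$ and welfare $N$. Call its left endpoint $K_0$, and put $K_t=K_0k^t$. Its right endpoint is then $K_k$.
3. For $t=k,k-1,\dots,1$ in turn: a thin band $\mathrm{Low}_t$ of welfare $D'$, an atom of welfare $1$ at a point $\nu_t$, and a thin band $\mathrm{High}_t$ of welfare $K_t$.
4. An atom of welfare $2$ at a point $\nu_0$.

Let $h_t$ be the right endpoint of $\mathrm{Low}_t$. The distribution $F_0$ consists of $\mathrm{Low}_0$, $\mathrm{Mid}$ and the atom at $\nu_0$. For $t\ge1$, the distribution $F_t$ consists of $\mathrm{Low}_t$, the atom at $\nu_t$ and $\mathrm{High}_t$. Let $E(V)$ consist of a single thin band of welfare $V$ starting at $1$. In each distribution, the remaining mass $1-O(\varepsilon)$ is placed at $0$.

**Step 2: Lower bounds on OPT.** A clairvoyant seller can proceed as follows. She gives away the item of one period, in which the buyer reports some value $\theta'$. In the last period, whose mean is $\mu$, she charges $\min\{\theta',\mu\}$ and allocates with probability $\min\{\theta',\mu\}/\mu$. In any other period $t$, she may post the price $\nu_t$.

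This mechanism is admissible, because the last period has expected utility zero and its fee is at most $\theta'$. Together with a single posted price for sequence (a), it gives the following bounds for $1\le t\le k$.

| | Sequence | $\mathrm{OPT}\ge$ | Item given away |
|---|---|---|---|
| (a) | $F_0$ | $2$ | none |
| (b) | $F_0,E(h_0)$ | $D$ | period $0$ |
| (c) | $F_0,\dots,F_t,E(h_t)$ | $D'$ | period $t$ |
| (d) | $F_0,\dots,F_k,E(K_k)$ | $D+N+k$ | period $0$ |
| (e) | $F_0,\dots,F_t$ | $D+t\ln k+t-1$ | period $0$ |

Suppose that a non-clairvoyant mechanism guarantees $\frac12(1-\frac1{2DD'})$. This number is smaller than $\frac12-10^{-36}$. All bounds in the table are at most $D'$. On each sequence, $2\,\mathrm{Rev}$ is therefore at least the tabulated bound minus $1/(2D)$.

**Step 3: An upper bound on Rev.** Choose a threshold $\kappa_t\ge0$ for each period except the last. Apply Lemma 1 with the values drawn independently from their laws conditioned on $\theta_t\le\kappa_t$. Let $\Pi_t$ be the true probability that some threshold is exceeded before period $t$, and let $\mu_t$ be the mean value in period $t$.

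At a given history, put $P_t=\mathbb E[\theta x_t(\theta)]-U_t$ and $d_t=\mathbb E[z_t(\theta);\,\theta\le\kappa_t]$, with $d_t=0$ in the last period. On histories that exceed a threshold, bound the welfare by $\mu_t$. Inequality (1) becomes

$$\mathrm{Rev}\le\sum_t\mathbb E_Q\Big[(1-\Pi_t)P_t+\frac{d_t}{\Pr(\theta_t\le\kappa_t)}+\Pi_t(\mu_t-U_t)\Big].$$

For every choice of thresholds below, $P_t$, $d_t$ and $\Pi_t\mu_t$ are $O(1)$ uniformly over histories. Under $Q$, the history consists only of zeros with probability $1-O(\varepsilon)$. Hence

$$\mathrm{Rev}\le\sum_t\big[P_t+d_t+\Pi_t(\mu_t-U_t)\big]+o(1),\tag{7}$$

where all terms are now evaluated at the all-zero history.

Let $x_t$ be the allocation rule at that history after $F_0,\dots,F_t$. By non-clairvoyance, it is the same in every sequence with this prefix. Define

$$\alpha_0=2x_0(h_0),\qquad\gamma=2x_0(K_k)-\alpha_0,\qquad\omega_0=2x_0(\nu_0)-\alpha_0-\gamma,$$

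and, for $t\ge1$,

$$\alpha_t=2x_t(h_t),\qquad\omega_t=2x_t(\nu_t)-\alpha_t,\qquad\phi_t=2-\alpha_t-\omega_t.$$

All these numbers are nonnegative, and $\alpha_0+\gamma+\omega_0\le2$.

A nondecreasing allocation rule is a mixture of posted prices, and $P_t$ is the corresponding mixture of their revenues. Consider a price above one block of a distribution and no higher than the right endpoint of its next block. It earns at most the height of that next block, or its welfare if it is an atom, plus $O(\varepsilon)$. The same bound holds for prices up to the end of the first block. Thus

$$2P_0\le\gamma+2\omega_0+o(1),\qquad2P_t\le\omega_t+o(1)\quad(t\ge1),$$

and $P=o(1)$ for every distribution $E(V)$.

For $t\ge1$, the band $\mathrm{High}_t$ gives $U_t\ge(1-\varepsilon)x_t(\nu_t)K_t$. Therefore

$$2(\mu_t-U_t)\le(\phi_t+2\varepsilon)K_t+2D'+2.\tag{8}$$

We bound $d_t$ using $z_t(\theta)\le\theta x_t(\theta)$. From now on, take $\varepsilon$ so small that the $o(1)$ errors in each comparison, together with the loss $1/(2D)$ from Step 2, total at most $1/D$.

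**Step 4: Period 0.** Sequence (a) gives $\gamma+2\omega_0\ge2-1/D$. Since $\omega_0\le2-\alpha_0-\gamma$, this implies

$$2\alpha_0+\gamma\le2+1/D.$$

In sequence (b), take $\kappa_0=h_0$. Then $\Pi_1\mu_1=O(\varepsilon)$, so (7) gives $D-1/D\le4+\alpha_0D$. Hence $\alpha_0\ge1-5/D$.

Together, these bounds yield $\alpha_0\le1+1/(2D)$ and $\alpha_0+\gamma\le1+6/D$. For any $\kappa_0\in[K_0,K_k]$, up to $o(1)$,

$$2(P_0+d_0)\le4+\alpha_0D+(\alpha_0+\gamma)\ln\frac{\kappa_0}{K_0}\le D+\ln\frac{\kappa_0}{K_0}+5.\tag{9}$$

**Step 5: Each later period gives away half of the item.** In sequence (c), take $\kappa_0=K_k$ and $\kappa_t=h_t$, and set the other thresholds to $0$. Every block above a threshold starts at or above $h_t/\varepsilon$, and all means are $O(h_t)$. The terms involving $\Pi$ are therefore $o(1)$.

By (7) and (9), $D'-1/D\le D+N+5+2k+\alpha_tD'$. The choice of $D'$ gives $\alpha_t\ge1-1/k$. Hence

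$$\omega_t\le1+1/k-\phi_t.\tag{10}$$

**Step 6: Little capacity remains for fees.** In sequence (d), take $\kappa_0=K_k$ and set the other thresholds to $0$. Every block above a threshold starts at or above $K_k/\varepsilon$, and all means are $O(K_k)$. Again the terms involving $\Pi$ are $o(1)$.

By (7), (9) and (10),

$$D+N+k-1/D\le D+N+5+k+1-\sum_{t=1}^k\phi_t.$$

Thus $\sum_t\phi_t\le7$. Fix a period $t\ge1$ with $\phi_t\le7/k$.

**Step 7: Stopping at that period.** In sequence (e), take $\kappa_0=K_{t-1}$ and set the other thresholds to $0$. Then $\Pi_j\le1/K_{t-1}+O(\varepsilon)/K_k$ for $1\le j\le t$. By (8),

$$\sum_{j=1}^t2\Pi_j(\mu_j-U_j)\le k\phi_t+\sum_{j<t}\phi_j+o(1)\le14+o(1).$$

Combining this with (7), (9) and (10) gives

$$D+t\ln k+t-1-\frac1D\ \le\ \big[D+(t-1)\ln k+5\big]+(t+1)+14.$$

Hence $\ln k\le22$. This contradicts $\ln k=10\ln10>23$. ∎
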